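\documentclass[11pt]{article}

\usepackage{amsmath,amssymb,amsthm}
\usepackage{fullpage}
\usepackage[colorlinks]{hyperref}

\newcommand{\E}{\mathbb{E}}
\newcommand{\Prob}{\mathbb{P}}
\newcommand{\real}{\mathbb{R}}
\newcommand{\Ball}{\mathbb{B}}
\newcommand{\Loss}{\mathcal{L}}
\newcommand{\Sp}{\mathcal{S}}
\newcommand{\Good}{\mathcal{G}}
\newcommand{\Rem}{\mathcal{R}}
\newcommand{\bstar}{\beta^*}
\newcommand{\btil}{\widetilde{\beta}}
\newcommand{\bor}{\widehat{\beta}^{\mathcal{O}}}
\newcommand{\Dhat}{\widehat{\Delta}}
\newcommand{\etil}{\widetilde{\epsilon}}
\newcommand{\inprod}[2]{\langle #1,\, #2\rangle}
\DeclareMathOperator{\supp}{supp}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\var}{var}

\newtheorem{theorem}{Theorem}
\newtheorem{proposition}{Proposition}
\newtheorem{corollary}{Corollary}
\newtheorem{lemma}{Lemma}
\newtheorem{assumption}{Assumption}

\begin{document}

\begin{center}
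{\bf\LARGE Sharp sample sizes for consistency and the oracle property\\[4pt] of high-dimensional robust $M$-estimators}

\vspace*{.2in}
Claude. Autonomous unpublished manuscript
\end{center}

\begin{abstract}
We consider robust regression with a $k$-sparse parameter in $\real^p$, sub-Gaussian covariates, and a loss and regularizer that may both be nonconvex. Loh showed that local stationary points are consistent under an $\ell_1$ side constraint, and that they equal the oracle estimator when $n \succsim \max\{k^2, k\log p\}$. We first show that the side constraint is unnecessary. Once $n \succsim k\log(ep/k)$, the unconstrained program has exactly one stationary point within a constant distance of the truth, and this point attains the minimax rate. We then determine when the term $k^2$ is needed. For smooth losses such as the Tukey and Cauchy losses, the oracle property already holds for $n \succsim k\log(ep/k)$ if either the errors or the covariates are symmetric, and asymptotic normality requires in addition only $k/n \to 0$. Without symmetry, the oracle property at the usual level of regularization holds for $n \succsim k\log(ep/k) + k^2/\log p$, and we prove that the second term cannot be improved. For the Huber loss, we obtain the oracle property and asymptotic normality with $n \succsim k \log p$, for symmetric errors whose density is locally bounded below. In all cases the stationary point can be computed at a linear rate by unconstrained composite gradient descent.
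\end{abstract}

\section{Introduction}

The question of how many parameters a robust regression can support goes back to Huber~\cite{Hub73}. In a sparse model with $k$ nonzero coefficients out of $p$, least squares sets the benchmark. With sub-Gaussian errors, about $k\log(ep/k)$ observations are needed for estimation~\cite{RasEtal11, BelEtal18}. If the signal is strong, a sample of roughly this size also allows a concave penalty to reproduce the \emph{oracle} estimator, which is fitted on the true support~\cite{Zha10, LohWai17}. One would like the same guarantees for losses that tolerate heavy-tailed errors.

Loh~\cite{Loh17} developed a general theory of this kind for losses with bounded derivative. Her first main theorem states that stationary points within a constant radius of the true vector $\bstar$ have error $O(\sqrt{k\log p/n})$. Her second states that they equal the oracle estimator when the penalty is suitably nonconvex. These results fall short of the benchmark in two ways:
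\begin{itemize}
\item[(a)] \emph{The side constraint.} The program includes a constraint $\|\beta\|_1 \le R$, where $R \ge \|\bstar\|_1$. The regularization parameter must satisfy $\lambda \succsim R \log p/n$, so the usual choice $\lambda \asymp \sqrt{\log p/n}$ requires $n \succsim \|\bstar\|_1^2\log p$. Loh asks whether the constraint can be dropped.
\item[(b)] \emph{The quadratic sample size.} The oracle theorem assumes $n \succsim k^2$, and its corollary on asymptotic normality assumes $k^2\log k/n \to 0$.
\end{itemize}

Our first contribution removes the side constraint (Theorem~\ref{ThmStat} and Corollary~\ref{CorRate}). A bounded derivative forces every local stationary point to be sparse, and the objective is strongly convex along sparse directions near $\bstar$. For $n \succsim k\log(ep/k)$, there is therefore exactly one local stationary point. It has $O(k)$ nonzero entries, and its error is of order $\sqrt{k/n}$ plus the shrinkage that the penalty applies to $\bstar$. The resulting rate is $\sqrt{k\log(ep/k)/n}$ in the worst case and $\sqrt{k/n}$ for strong signals. Nothing is assumed about the size of $\bstar$.

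Our second and main contribution settles (b) for smooth losses (Theorems~\ref{ThmOracle} and~\ref{ThmLower}). With $\lambda \asymp \sqrt{\log p/n}$, the oracle property holds when
\begin{equation*}
n \succsim
\begin{cases}
k\log(ep/k), & \text{if the errors or the covariates are symmetric,}\\
k\log(ep/k) + k^2/\log p, & \text{in general.}
\end{cases}
\end{equation*}
The first line is the sample size at which the minimax estimation error becomes bounded. The extra term in the second line is necessary for every smooth, even loss with positive curvature at the origin. Likewise, asymptotic normality holds for $k/n \to 0$ under symmetry, whereas $k^2/n \to 0$ is needed in general. The reason is that the remainder in the linear expansion of the oracle estimator has standard deviation $O(\sqrt{k}/n)$ in each direction. Only its mean can be as large as $k/n$, and symmetry makes the mean vanish. A separate argument covers the Huber loss.

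Finally, we show that the side constraint is not needed for optimization either (Theorem~\ref{ThmOpt}). The two-step procedure of~\cite{Loh17}, run without it, converges linearly to the unique local stationary point.

\paragraph{Related work:}

For the $\ell_1$-penalty, Mei, Bai, and Montanari~\cite{MeiEtal18} prove that the local minimizer is unique when $n \succsim k\log^2 p$. They assume bounded covariates and impose an $\ell_2$-constraint. Elsener and van de Geer~\cite{ElsGee18} give oracle inequalities for stationary points. Beyhum and Portier~\cite{BeyPor22} dispense with constraints, but treat only the global minimizer and assume $\|\bstar\|_1^2\log(np)/n \to 0$. The closest work on oracle properties is that of Pan, Sun, and Zhou~\cite{PanEtal21}. Their iteratively reweighted Huber estimator attains the oracle \emph{rate} when $n \succsim k\log p$, under weaker tail conditions on the covariates than ours. To show that it \emph{equals} the oracle estimator, they again require $n \succsim \max\{k^2, k\log p\}$.

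For unpenalized regression with $k$ parameters, Portnoy~\cite{Por85} and Mammen~\cite{Mam89} obtain normal limits when $k^{3/2}/n \to 0$, up to logarithmic factors. A bias of order $k/n$ under asymmetric errors is classical~\cite{Hub73, Mam89}, and Lin et al.~\cite{LinEtal24} study the resulting quadratic barrier for general $Z$-estimators. Theorem~\ref{ThmLower} shows that this bias also obstructs support recovery. Normal limits with $k \asymp n$ are known for convex losses and Gaussian designs~\cite{ElKEtal13, DonMon16, BelEtal22}. They are also known for strongly convex losses, either with errors that are smooth transforms of Gaussians~\cite{LeiEtal18} or with covariates satisfying a Poincar\'e inequality~\cite{Lou26}. None of these settings includes ours.

Several of our tools are borrowed. Counting active coordinates through the first-order conditions is a device of Bickel et al.~\cite{BicEtal09} and, for a bounded score, of Belloni and Chernozhukov~\cite{BelChe11}. Regularization at the level $\sqrt{\log(ep/k)/n}$ is analyzed for least squares in~\cite{BelEtal18, FenZha19}. Leave-one-out analysis of robust regression goes back to El Karoui et al.~\cite{ElKEtal13}, and we follow Lei et al.~\cite{LeiEtal18} in writing the errors as functions of Gaussian variables when we treat the Huber loss. The main new step is Lemma~\ref{LemSchur}, which controls all $n$ resampling increments at once in spectral norm.

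\medskip

Section~\ref{SecBack} sets up the problem. Section~\ref{SecMain} contains the statistical results, Section~\ref{SecOpt} treats optimization, and Section~\ref{SecDisc} lists what remains open. Proofs are given in the appendices.

\paragraph{Notation:}

We write $\|\cdot\|_2$ for the Euclidean and spectral norms, and $\|Z\|_{L^q} = (\E|Z|^q)^{1/q}$. We identify $\real^J$ with the vectors supported on $J$. The design matrix is $X \in \real^{n\times p}$. Its submatrix with columns in $J$ is $X_J$, and $X_{I,J}$ further restricts to rows in $I$. Positive constants $c, C, c_0, C_0, \dots$ may depend on the loss, the error distribution, and the parameters $\sigma_x, \alpha, r, \mu$ introduced below. They never depend on $n, p, k, \lambda$, or $\bstar$. In hypotheses, $C_0$ is a sufficiently large constant and $c_0$ a sufficiently small one. The symbols $\succsim$ and $\asymp$ hide such constants. In asymptotic statements, the loss, the error distribution, and these parameters are held fixed.

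\section{Background and problem setup}
\label{SecBack}

We observe $n$ i.i.d.\ pairs with $y_i = x_i^T\bstar + \epsilon_i$, where $x_i \in \real^p$ and $\epsilon_i$ are independent and $p \ge 3$. Let $S = \supp(\bstar)$, $k = |S| \ge 1$, and $\Sigma = \E[x_ix_i^T]$. We study the unconstrained program
\begin{equation}
\label{EqnProg}
\min_{\beta\in\real^p}\ \big\{\Loss_n(\beta) + \rho_\lambda(\beta)\big\}, \qquad \Loss_n(\beta) = \frac1n\sum_{i=1}^n \ell(y_i - x_i^T\beta).
\end{equation}
Throughout, $\Ball_r = \{\beta : \|\beta - \bstar\|_2 \le r\}$ and $g = \nabla\Loss_n(\bstar)$.

\subsection{Robust $M$-estimators}

Let $\psi = \ell'$. The next assumption is in force everywhere except in Theorem~\ref{ThmStat}.

\begin{assumption}
\label{AsModel}
\leavevmode
\begin{itemize}
\item[(i)] The function $\psi$ is bounded by $\kappa$ and is $\kappa$-Lipschitz. There is a finite set $K$ such that $\psi'$ exists and is $\kappa$-Lipschitz on each component of $\real\setminus K$. If $K \ne \emptyset$, the distribution of $\epsilon_i$ has no atoms.
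\item[(ii)] We have $\E\exp\big((x_i^Tu)^2/\sigma_x^2\big) \le 2$ for all unit vectors $u$, and $\E[\psi(\epsilon_i)x_i] = 0$.
\item[(iii)] There are $\alpha, r > 0$ such that $\inprod{\E\nabla\Loss_n(\beta)}{\beta - \bstar} \ge \alpha\|\beta - \bstar\|_2^2$ for all $\beta \in \Ball_r$.
\end{itemize}
\end{assumption}

At points of $K$, we let $\psi'$ denote the right derivative. We call the loss \emph{smooth} if $K = \emptyset$. The Tukey and Cauchy losses are smooth, and the Huber loss with parameter $\xi$ has $K = \{\pm\xi\}$. The proof of the oracle theorem in~\cite{Loh17} also uses a Lipschitz second derivative. We call the model \emph{symmetric} if
\begin{equation*}
\text{$\ell$ is even and $\epsilon_i \stackrel{d}{=} -\epsilon_i$}, \qquad \text{or} \qquad x_i \stackrel{d}{=} -x_i.
\end{equation*}

No moments of $\epsilon_i$ are assumed. The centering condition in (ii) holds if $\E[x_i] = 0$, as in~\cite{Loh17}, or if the model is symmetric. Define
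\begin{equation*}
a = \E[\psi'(\epsilon_i)], \qquad Q = a\Sigma.
\end{equation*}
By Lemma~\ref{LemHess} below, condition (iii) implies $Q \succeq \alpha I$. Conversely, if $Q \succeq 2\alpha I$, then (iii) holds with a radius $r$ that does not depend on the dimension. Since the design is sub-Gaussian, we also have $Q \preceq CI$, and (ii) with a net argument gives, for each fixed set $J$,
\begin{equation}
\label{EqnGrad}
\Prob\Big(\|g_J\|_2 > C\sqrt{(|J| + t)/n}\Big) \le e^{-t}, \qquad t \ge 0.
\end{equation}

\subsection{Nonconvex regularizers}

We use the regularizers of Loh and Wainwright~\cite{LohWai17}. Let $\rho_\lambda(\beta) = \sum_j\rho_\lambda(\beta_j)$, where the scalar function $\rho_\lambda$ is even, vanishes at $0$, and is differentiable and nondecreasing on $(0,\infty)$. It is \emph{$\mu$-amenable} if $\rho_\lambda'(0^+) = \lambda$, the ratio $\rho_\lambda(t)/t$ is nonincreasing on $(0,\infty)$, and $\rho_\lambda(t) + \mu t^2/2$ is convex. It is \emph{$(\mu,\gamma)$-amenable} if also $\rho'_\lambda(t) = 0$ for $t \ge \gamma\lambda$. The $\ell_1$-penalty is $0$-amenable, while the SCAD~\cite{FanLi01} and the MCP~\cite{Zha10} are $(\mu,\gamma)$-amenable.

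Let $\partial\rho_\lambda(\beta)$ be the set of vectors $z$ with $z_j = \rho_\lambda'(\beta_j)$ when $\beta_j \ne 0$ and $|z_j| \le \lambda$ when $\beta_j = 0$. The definitions imply
\begin{equation}
\label{EqnPen}
(\lambda - \mu t)_+ \le \rho_\lambda'(t) \le \lambda \quad (t > 0), \qquad \inprod{z - z'}{\beta - \beta'} \ge -\mu\|\beta - \beta'\|_2^2,
\end{equation}
for $z \in \partial\rho_\lambda(\beta)$ and $z' \in \partial\rho_\lambda(\beta')$. The function $q_\lambda(\beta) = \lambda\|\beta\|_1 - \rho_\lambda(\beta)$ is continuously differentiable, and $\frac{\mu}{2}\|\beta\|_2^2 - q_\lambda(\beta)$ is convex. A vector $\btil$ is a \emph{stationary point} of the program~\eqref{EqnProg} if $-\nabla\Loss_n(\btil) \in \partial\rho_\lambda(\btil)$.

\section{Main statistical results}
\label{SecMain}

We start with a deterministic theorem and then verify its hypotheses. The last two subsections contain the oracle results and the estimates on which they rest.

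\subsection{General statistical theory}

For an integer $m \ge 1$, let $\Sp_m$ be the set of vectors with at most $m$ nonzero entries outside $S$. We need restricted strong convexity (RSC) only on this set:
\begin{equation}
\label{EqnRSC}
\inprod{\nabla\Loss_n(\beta_1) - \nabla\Loss_n(\beta_2)}{\beta_1 - \beta_2} \ge \alpha'\|\beta_1 - \beta_2\|_2^2.
\end{equation}

\begin{assumption}
\label{AsDet}
Inequality~\eqref{EqnRSC} holds for $\beta_2 = \bstar$ and all $\beta_1 \in \Sp_m\cap\Ball_r$. Moreover, $\|(\nabla\Loss_n(\beta))_J\|_2 \le M$ whenever $\beta \in \Ball_r$ and $|J| \le m$.
\end{assumption}

\begin{theorem}
\label{ThmStat}
Let $\Loss_n$ be any continuously differentiable function satisfying Assumption~\ref{AsDet}. Let $\rho_\lambda$ be $\mu$-amenable, with $\lambda\sqrt{m} > M + \mu r$. Define $d$ by either of the formulas
\begin{align}
\label{EqnD1}
d &= \frac{1}{\alpha' - \mu}\,\min_{z\in\partial\rho_\lambda(\bstar)}\|g + z\|_2, && \text{if } \mu < \alpha', \\
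\label{EqnD2}
d &= \frac{5\lambda\sqrt{k}}{4\alpha' - \mu}, && \text{if } \mu < 4\alpha' \text{ and } \lambda \ge 4\|g\|_\infty.
\end{align}
Then every stationary point in $\Ball_r$ lies in $\Sp_m\cap\Ball_d$. If $d < r$, every minimizer of the objective over $\Ball_r$ is a stationary point, so one exists. If in addition $\mu < \alpha'$ and inequality~\eqref{EqnRSC} holds for all pairs in $\Sp_m\cap\Ball_d$, then $\Ball_r$ contains exactly one stationary point.
\end{theorem}

The proof is in Appendix~\ref{AppThmStat}.

\paragraph{Remark:} The local RSC condition of~\cite{Loh17}, with curvature $\alpha$ and tolerance $\tau$, gives the first part of Assumption~\ref{AsDet} with $\alpha' = \alpha - \tau(k+m)\log p/n$. We may therefore take $m$ to be a small multiple of $n/\log p$. The second part then holds with high probability, with $M$ constant, whenever the loss has a bounded derivative and the (weighted) covariates are sub-Gaussian; see Lemma~\ref{LemDesign}. This includes the generalized $M$-estimators of~\cite{Loh17}. With $\lambda \succsim \sqrt{\log p/n}$, formula~\eqref{EqnD2} thus recovers the conclusion of Theorem~1 of that paper with no side constraint. Some form of locality must remain. For the Tukey loss with parameter $\xi$, the origin is stationary whenever $\min_i|y_i| > \xi$.

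\subsection{Establishing sufficient conditions}

Define the empirical and population Hessians
\begin{equation*}
H_n(\Delta) = \frac1n\sum_{i=1}^n\psi'(\epsilon_i - x_i^T\Delta)\,x_ix_i^T, \qquad H(\Delta) = \E[H_n(\Delta)].
\end{equation*}
Thus $H(0) = Q$. Since $\psi$ is Lipschitz, differences of $\nabla\Loss_n$ are integrals of $H_n$ along line segments, even when $K \ne \emptyset$.

\begin{proposition}
\label{PropRSC}
Let $0 \le \mu < \alpha$ and $\alpha' = (\alpha + \mu)/2$. There are constants $c_1, C_1, M$, and $r_0 \le r$ with the following property. Suppose $n \ge C_0k\log(ep/k)$, and let $m = \lfloor c_1n/\log(ep/k)\rfloor$. With probability at least $1 - Ce^{-cn}$, Assumption~\ref{AsDet} holds, and for all $|J| \le 4m$ and $\Delta\in\real^J$ with $\|\Delta\|_2 \le r_0$,
\begin{equation}
\label{EqnSparseEig}
\|X_J\|_2^2 \le C_1n, \qquad \alpha'I \preceq H_n(\Delta)_{JJ} \preceq C_1I.
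\end{equation}
\end{proposition}

Proposition~\ref{PropRSC} is proved in Appendix~\ref{AppPropRSC}, and the following consequence in Appendix~\ref{AppCor}. We write $\rho'_\lambda(\bstar_S)$ for the vector $(\rho'_\lambda(\bstar_j))_{j\in S}$.

\begin{corollary}
\label{CorRate}
Let $\rho_\lambda$ be $\mu$-amenable with $\mu < \alpha$, and suppose
\begin{equation*}
n \ge C_0k\log(ep/k), \qquad \lambda \ge C_0\sqrt{\frac{\log(ep/k)}{n}}, \qquad \|\rho'_\lambda(\bstar_S)\|_2 \le c_0.
\end{equation*}
Let $0 \le t \le k\log(ep/k)$. With probability at least $1 - Ce^{-t}$, the program~\eqref{EqnProg} has exactly one stationary point $\btil$ in $\Ball_r$. It lies in $\Ball_{r_0/4}$, has at most $Ck$ nonzero entries, and satisfies
\begin{equation*}
\|\btil - \bstar\|_2 \le C\left(\sqrt{\frac{k+t}{n}} + \|\rho'_\lambda(\bstar_S)\|_2\right).
\end{equation*}
\end{corollary}

\paragraph{Remark:} We always have $\|\rho'_\lambda(\bstar_S)\|_2 \le \lambda\sqrt k$. With $\lambda \asymp \sqrt{\log(ep/k)/n}$, the third hypothesis is therefore a consequence of $n \succsim k\log(ep/k)$. The error is then $O(\sqrt{k\log(ep/k)/n})$, which is the minimax rate for Gaussian errors~\cite{RasEtal11, BelEtal18}. Sparsity gives the corresponding $\ell_1$-bound. For a $(\mu,\gamma)$-amenable penalty, only coefficients smaller than $\gamma\lambda$ contribute to the second term.

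\subsection{Oracle results and asymptotic normality}

As in~\cite{Loh17}, the local oracle estimator $\bor$ is the minimizer of $\Loss_n$ over $\real^S\cap\Ball_r$. We handle the Huber loss through the following condition.

\begin{assumption}
\label{AsHuber}
The function $\psi$ is odd, and is constant on $[\xi,\infty)$ for some $\xi > 0$. The errors have a symmetric density that is bounded below by a positive constant on $[-\xi',\xi']$, for some $\xi' > \xi$.
\end{assumption}

\begin{theorem}
\label{ThmOracle}
Let $\rho_\lambda$ be $(\mu,\gamma)$-amenable with $\mu < \alpha$. Suppose one of the following holds:
\begin{itemize}
\item[(A)] The loss is smooth, the model is symmetric, and $n \ge C_0k\log(ep/k)$.
\item[(B)] The loss is smooth and $n \ge C_0k\log(ep/k)$.
\item[(C)] Assumption~\ref{AsHuber} holds and $n \ge C_0k\log p$.
\end{itemize}
Let $\lambda_0 = C_0\sqrt{\log p/n}$ in cases (A) and (C), and $\lambda_0 = C_0\big(\sqrt{\log p/n} + k/n\big)$ in case (B). Suppose
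\begin{equation*}
\lambda \ge \lambda_0, \qquad \min_{j\in S}|\bstar_j| \ge \gamma\lambda + \lambda_0.
\end{equation*}
With probability at least $1 - C/p$, the oracle estimator $\bor$ is the only stationary point of the program~\eqref{EqnProg} in $\Ball_r$. Moreover, $\supp(\bor) = S$ and $\|\bor - \bstar\|_\infty \le \lambda_0$.
\end{theorem}

The proof is in Appendix~\ref{AppThmOracle}. In case (B), we have $\lambda_0 \asymp \sqrt{\log p/n}$ as soon as $n \succsim k^2/\log p$. For smaller $n$, the oracle property still holds, at the price of a larger $\lambda$ and a stronger signal.

\begin{corollary}
\label{CorNormal}
Consider a sequence of problems satisfying the conditions of Theorem~\ref{ThmOracle}, with $p \to \infty$, $k/n \to 0$, and $\E[\psi(\epsilon_i)^2] > 0$. Let $\btil$ be the stationary point in $\Ball_r$. For any unit vectors $v\in\real^S$,
\begin{equation*}
\frac{\sqrt n}{\sigma_v}\Big(v^T(\btil - \bstar) - m_v\Big) \stackrel{d}{\longrightarrow} N(0,1), \qquad \sigma_v^2 = \frac{\E[\psi(\epsilon_i)^2]}{a^2}\,v^T(\Sigma_{SS})^{-1}v.
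\end{equation*}
Here $m_v = 0$ in cases (A) and (C). In case (B), $m_v$ is deterministic and $|m_v| \le Ck/n$.
\end{corollary}

The condition $k/n \to 0$ cannot be relaxed, since the asymptotic variance is different when $k \asymp n$~\cite{ElKEtal13, DonMon16}. Our next theorem, proved in Appendix~\ref{AppThmLower}, shows that the terms of order $k/n$ in case (B) are also unavoidable.

\begin{theorem}
\label{ThmLower}
Let $\ell$ be an even, smooth loss satisfying Assumption~\ref{AsModel}(i), with $\ell''(0) > 0$. There exist a mean-zero error distribution, a constant $b \ne 0$, and for each $p$ a mean-zero covariate distribution with $\Sigma = I_p$, such that Assumption~\ref{AsModel} holds with parameters independent of $p$ and the following is true. Let $k \to \infty$ and $k/n \to 0$.
\begin{itemize}
\item[(a)] If $1 \notin S$ and $k^2/n \to \infty$, then $\nabla_1\Loss_n(\bor) = -(b + o_P(1))\,k/n$. Hence, for any amenable regularizer with $\lambda \le |b|k/(2n)$, the probability that $\bor$ is a stationary point tends to $0$, however large the entries of $\bstar_S$ are.
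\item[(b)] If $1\in S$, then the limit in Corollary~\ref{CorNormal} holds for $\bor$ and $v = e_1$, with $m_v = (b/a + o(1))\,k/n$.
\end{itemize}
\end{theorem}

In particular, with $\lambda \asymp \sqrt{\log p/n}$, the oracle property can fail whenever $k^2/(n\log p) \to \infty$. The uncentered normal limit can fail whenever $k^2/n$ stays bounded away from $0$.

\subsection{The linearization remainder}

Suppose $k \le c_0n$. In Appendix~\ref{AppGood}, we define an event $\Good$ of probability at least $1 - Ce^{-cn}$ on which $\bor$ is unique and $(\nabla\Loss_n(\bor))_S = 0$. Let $\Dhat = \bor - \bstar$ on $\Good$, and $\Dhat = 0$ otherwise. We always have $\|\Dhat\|_2 \le 2\|g_S\|_2/\alpha$. The results of the previous subsection are derived from bounds on the vector
\begin{equation}
\label{EqnRem}
\Rem = g + Q\Dhat - \nabla\Loss_n(\bstar + \Dhat).
\end{equation}

\begin{proposition}
\label{PropSmooth}
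Suppose the loss is smooth and $k \le c_0n$. Let $v\in\real^p$ be a unit vector and $W = v^T\Rem$.
\begin{itemize}
\item[(a)] For $2 \le q \le \sqrt n$, we have $\|W - \E W\|_{L^q} \le C\sqrt{q/n}$.
\item[(b)] We have $\var(W) \le Ck/n^2$.
\item[(c)] We have $|\E W| \le Ck/n$. If the model is symmetric, then $\E W = 0$.
\item[(d)] If $\epsilon_i$ has a density and $k/n \to 0$, then $\E W = b\,\tau_v/n + o(k/n)$, where
\begin{equation}
\label{EqnB}
b = \frac{\E[\psi''(\epsilon_i)]\,\E[\psi(\epsilon_i)^2]}{2a^2} - \frac{\E[\psi(\epsilon_i)\psi'(\epsilon_i)]}{a}, \qquad \tau_v = \E\big[(x_i^Tv)\,x_{i,S}^T(\Sigma_{SS})^{-1}x_{i,S}\big].
\end{equation}
\end{itemize}
\end{proposition}

\begin{proposition}
\label{PropHuber}
Suppose Assumption~\ref{AsHuber} holds and $n \ge C_0k\log p$. There is an event $\mathcal{A}$ with $\Prob(\mathcal{A}^c) \le C\exp(-c\min\{n/k,\sqrt n\})$ such that, for all unit vectors $v\in\real^p$ and $1 \le t \le n$,
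\begin{equation*}
\Prob\Big(\big\{|v^T\Rem| > C\sqrt{t/n}\big\}\cap\mathcal{A}\Big) \le 3e^{-t}.
\end{equation*}
If also $k/n \to 0$, then $\sqrt n\,v^T\Rem \to 0$ in probability for any unit vectors $v\in\real^S$.
\end{proposition}

These propositions are proved in Appendices~\ref{AppPropSmooth} and~\ref{AppPropHuber}.

\section{Optimization}
\label{SecOpt}

Let $\overline{\Loss}_n = \Loss_n - q_\lambda$, and let $\mathrm{Soft}_u$ denote coordinatewise soft-thresholding at level $u$. Without a side constraint, composite gradient descent~\cite{Nes13} with parameter $\eta$ takes the form
\begin{equation}
\label{EqnIter}
\beta^{s+1} = \mathrm{Soft}_{\lambda/\eta}\big(\beta^s - \eta^{-1}\nabla\overline{\Loss}_n(\beta^s)\big).
\end{equation}

\begin{theorem}
\label{ThmOpt}
Fix a constant $\eta \ge C_1$, and suppose $q_\lambda$ is convex, as it is for the $\ell_1$-penalty, the SCAD, and the MCP. Assume the conditions of Corollary~\ref{CorRate}, with $C_0$ allowed to depend on $\eta$. With probability at least $1 - Ce^{-t}$, for every $\beta^0\in\Sp_m\cap\Ball_{r_0/2}$ the iterates~\eqref{EqnIter} satisfy
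\begin{equation*}
\|\beta^s - \btil\|_2 \le \Big(1 - \frac{\alpha - \mu}{2\eta}\Big)^s\,\|\beta^0 - \btil\|_2, \qquad s \ge 0.
\end{equation*}
\end{theorem}

The proof is in Appendix~\ref{AppThmOpt}.

\paragraph{Remark:} A suitable $\beta^0$ is supplied by a convex first step, as proposed in~\cite{Loh17}. If $\E[x_i] = 0$ or the errors are symmetric, the loss $\sqrt{1+u^2}$ satisfies Assumption~\ref{AsModel}, because its second derivative is positive everywhere. Apply Corollary~\ref{CorRate} to this loss with an $\ell_1$-penalty at level $\lambda \asymp \sqrt{\log(ep/k)/n}$. Its minimizer lies in $\Sp_m\cap\Ball_{r_0/2}$ once $n \succsim k\log(ep/k)$.

\section{Discussion}
\label{SecDisc}

For smooth losses and sub-Gaussian designs, robust regression needs neither a side constraint nor, under symmetry, a larger order of sample size than least squares. Without symmetry, the oracle property requires $\lambda \succsim k/n$ in the worst case.

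Our results for the Huber loss are less complete. Corollary~\ref{CorRate} applies to it in the full range $n \succsim k\log(ep/k)$. Theorem~\ref{ThmOracle}, however, assumes symmetric errors with a density that is locally bounded below, together with $n \succsim k\log p$. The two sample sizes have the same order when $p \ge k^{1+c}$. We have not proved cases (A) and (B) for losses with kinks. It would also be interesting to extend the oracle results to heavy-tailed covariates, and to estimate the bias $m_v$ accurately enough for inference throughout the range $k = o(n)$.

\appendix

\section{Proofs of main theorems}

\subsection{Proof of Theorem~\ref{ThmStat}}
\label{AppThmStat}

Let $\beta\in\Ball_r$ and $\Delta = \beta - \bstar$. Suppose that
\begin{equation}
\label{EqnKKT}
\nabla\Loss_n(\beta) + z + \nu\Delta = 0 \qquad \text{for some } z\in\partial\rho_\lambda(\beta) \text{ and } \nu \ge 0.
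\end{equation}
This holds with $\nu = 0$ at a stationary point. It also holds at any minimizer over $\Ball_r$, by the first-order condition for the sum of the $C^1$ function $\Loss_n - q_\lambda$ and the convex function $\lambda\|\cdot\|_1$.

If $j\notin S$ and $\beta_j \ne 0$, then $z_j\beta_j \ge 0$ and $\nu\Delta_j\beta_j \ge 0$. Hence \eqref{EqnKKT} and~\eqref{EqnPen} give
\begin{equation}
\label{EqnActive}
\lambda \le |\nabla_j\Loss_n(\beta)| + \mu|\Delta_j|.
\end{equation}
If there were $m$ such indices, taking $\ell_2$-norms over them would give $\lambda\sqrt m \le M + \mu r$. So $\beta\in\Sp_m$, and inequality~\eqref{EqnRSC} yields
\begin{equation}
\label{EqnBasic}
\alpha'\|\Delta\|_2^2 \le \inprod{\nabla\Loss_n(\beta) - g}{\Delta} \le -\inprod{g + z}{\Delta}.
\end{equation}

For any $z^*\in\partial\rho_\lambda(\bstar)$, the right-hand side is at most $\|g + z^*\|_2\|\Delta\|_2 + \mu\|\Delta\|_2^2$, by~\eqref{EqnPen}. This proves $\|\Delta\|_2 \le d$ for the choice~\eqref{EqnD1}.

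Now suppose $\lambda \ge 4\|g\|_\infty$. The indices in $S$ contribute at most $\frac54\lambda\sqrt k\|\Delta\|_2$ to the right-hand side of~\eqref{EqnBasic}. An index $j\notin S$ with $\Delta_j \ne 0$ contributes at most
\begin{equation*}
\Big(\frac\lambda4 - \rho'_\lambda(|\Delta_j|)\Big)|\Delta_j| \le \frac14\big(\lambda - \rho'_\lambda(|\Delta_j|)\big)|\Delta_j| \le \frac\mu4\Delta_j^2.
\end{equation*}
This proves $\|\Delta\|_2 \le d$ for the choice~\eqref{EqnD2}.

If $d < r$, a minimizer over $\Ball_r$ is thus an interior point, and so it is stationary. Finally, let $\beta_1,\beta_2\in\Ball_r$ be stationary, with $z_i = -\nabla\Loss_n(\beta_i)$. Both lie in $\Sp_m\cap\Ball_d$. Adding~\eqref{EqnRSC} to the second inequality in~\eqref{EqnPen} gives $0 \ge (\alpha' - \mu)\|\beta_1 - \beta_2\|_2^2$, so $\beta_1 = \beta_2$. \qed

\subsection{Proof of Theorem~\ref{ThmOracle}}
\label{AppThmOracle}

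We have $\rho'_\lambda(\bstar_S) = 0$ and $\log p \le k\log(ep/k)$. Corollary~\ref{CorRate} with $t = \log p$ therefore shows that $\Ball_r$ contains exactly one stationary point. We work on the intersection of this event with $\Good$ and the event of Proposition~\ref{PropRSC}. Its probability is at least $1 - C/p$. It suffices to prove that
\begin{equation}
\label{EqnGoal}
\|\Dhat\|_\infty \le \lambda_0 \qquad \text{and} \qquad \max_{j\notin S}|\nabla_j\Loss_n(\bor)| \le \lambda_0.
\end{equation}
Indeed, the first bound gives $|\bor_j| \ge \gamma\lambda$, and hence $\rho_\lambda'(\bor_j) = 0$, for all $j\in S$. Since $(\nabla\Loss_n(\bor))_S = 0$, the second bound then shows that $\bor$ is stationary.

Restricting~\eqref{EqnRem} to $S$ gives
\begin{equation}
\label{EqnBahadur}
\Dhat_S = (Q_{SS})^{-1}(\Rem - g)_S.
\end{equation}
Define $v_j = -(Q_{SS})^{-1}e_j$ for $j\in S$, and $v_j = e_j - (Q_{SS})^{-1}Q_{Sj}$ for $j\notin S$. These vectors are deterministic, are supported on $S\cup\{j\}$, and satisfy $\|v_j\|_2 \le C$. By~\eqref{EqnRem} and~\eqref{EqnBahadur}, the number $v_j^T(g - \Rem)$ equals $\Dhat_j$ for $j\in S$, and equals $\nabla_j\Loss_n(\bor)$ for $j\notin S$. A sub-Gaussian union bound gives $\max_j|v_j^Tg| \le C\sqrt{\log p/n}$ with probability at least $1 - C/p$. It remains to bound $\max_j|v_j^T\Rem|$.

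First suppose $k \le \log p$. Since $\psi$ is Lipschitz, \eqref{EqnSparseEig} and~\eqref{EqnGrad} give
\begin{equation*}
\max_j|v_j^T\Rem| \le C\|\Dhat\|_2 \le C\|g_S\|_2 \le C\sqrt{\log p/n},
\end{equation*}
with probability at least $1 - C/p$.

Now suppose $k > \log p$. The function $s\mapsto s\log(ep/s)$ increases on $[1,p]$, so
\begin{equation*}
\tfrac12(\log p)^2 \le \log p\cdot\log(ep/\log p) \le k\log(ep/k) \le 2n/C_0.
\end{equation*}
In cases (A) and (B), we may thus apply Proposition~\ref{PropSmooth}(a) with $q = 2\log p$. By Markov's inequality, $|v_j^T\Rem - \E v_j^T\Rem| \le C\sqrt{\log p/n}$ with probability at least $1 - p^{-2}$. We take a union bound over $j$ and control the means by Proposition~\ref{PropSmooth}(c). In case (C), we have $\min\{n/k,\sqrt n\} \ge \sqrt{C_0}\log p$, so $\Prob(\mathcal{A}^c) \le C/p$. We apply Proposition~\ref{PropHuber} with $t = 2\log p$ and take a union bound.

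In every case, $\max_j|v_j^T(g - \Rem)| \le C\lambda_0/C_0$, where $C$ does not depend on $C_0$. This proves~\eqref{EqnGoal}. \qed

\subsection{Proof of Theorem~\ref{ThmLower}}
\label{AppThmLower}

\paragraph{The errors:} The function $\psi\psi'$ is bounded and continuous, and it is nonzero at some $u > 0$. For small $s > 0$, the mean-zero distribution
\begin{equation*}
G = (1-s)\,N(u,s^2) + s\,N\big(-(1-s)u/s,\,1\big)
\end{equation*}
therefore satisfies $\E_G[\psi\psi'] \ne 0$. Let $F_0 = N(0,\varsigma^2)$, and draw the errors from $(1-\theta)F_0 + \theta G$. The quantity
\begin{equation*}
2a^2b = \E[\psi'']\,\E[\psi^2] - 2\,\E[\psi']\,\E[\psi\psi']
\end{equation*}
is a polynomial in $\theta$. Since $\psi''$ and $\psi\psi'$ are odd, it vanishes at $\theta = 0$, and its derivative there is
\begin{equation*}
\E_G[\psi'']\,\E_{F_0}[\psi^2] - 2\,\E_{F_0}[\psi']\,\E_G[\psi\psi'].
\end{equation*}
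As $\varsigma \to 0$, this tends to $-2\psi'(0)\E_G[\psi\psi'] \ne 0$. Choosing first $\varsigma$ and then $\theta > 0$ small, we obtain $a > 0$ and $b \ne 0$.

\paragraph{The covariates:} Let $B\sim\mathrm{Bernoulli}(1/2)$ and $w_2,\dots,w_p\sim N(0,1)$ be independent, and let $x_i$ be distributed as
\begin{equation*}
\big(2B - 1,\ \sqrt2Bw_2,\ \dots,\ \sqrt2Bw_p\big).
\end{equation*}
This vector has mean zero and identity covariance, and it is sub-Gaussian with an absolute constant. Since $Q = aI$, Assumption~\ref{AsModel} holds with parameters independent of $p$. We have $\E[x_{i1}x_{ij}^2] = 1$ for $j \ge 2$ and $\E[x_{i1}^3] = 0$. Hence $\tau_{e_1} = |S\setminus\{1\}|$, and Proposition~\ref{PropSmooth}(d) gives $\E[\Rem_1] = (b + o(1))k/n$.

If $1\notin S$, then $(Q\Dhat)_1 = 0$, so $\nabla_1\Loss_n(\bor) = g_1 - \Rem_1$ on $\Good$. By Proposition~\ref{PropSmooth}(b), this equals $-\E[\Rem_1] + O_P(n^{-1/2})$. Stationarity would require $|\nabla_1\Loss_n(\bor)| \le \lambda$, so part (a) follows. For part (b), the proof of Corollary~\ref{CorNormal} gives the normal limit for $\bor$ with $m_{e_1} = \E[\Rem_1]/a$, using only $k/n \to 0$. \qed

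\subsection{Proof of Theorem~\ref{ThmOpt}}
\label{AppThmOpt}

We work on the events of Proposition~\ref{PropRSC} and Corollary~\ref{CorRate}, and take $C_0$ so large that $\lambda\sqrt m > M + (\eta + \mu)r$. We argue by induction. Suppose $\beta^s\in\Sp_m$ and $\|\beta^s - \btil\|_2 \le 3r_0/4$, so that $\beta^s\in\Ball_{r_0}$. This is true for $s = 0$.

The difference quotients of the scalar function $q'_\lambda$ lie in $[0,\mu]$, and $q'_\lambda(0) = 0$. If $j\notin S$ and $\beta^{s+1}_j \ne 0$, it follows that
\begin{equation*}
\lambda < (\eta + \mu)|\beta^s_j| + |\nabla_j\Loss_n(\beta^s)|.
\end{equation*}
As in the proof of Theorem~\ref{ThmStat}, this forces $\beta^{s+1}\in\Sp_m$.

Let $J$ be the union of $S$ and the supports of $\beta^s$, $\beta^{s+1}$, and $\btil$. Then $|J| \le 4m$. By~\eqref{EqnSparseEig},
\begin{equation*}
\big(\nabla\overline{\Loss}_n(\beta^s) - \nabla\overline{\Loss}_n(\btil)\big)_J = A(\beta^s - \btil)_J
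\end{equation*}
for a symmetric matrix $A$ with $(\alpha' - \mu)I \preceq A \preceq C_1I$. The point $\btil$ is fixed by the update~\eqref{EqnIter}, and soft-thresholding is $1$-Lipschitz in each coordinate. Therefore
\begin{equation*}
\|\beta^{s+1} - \btil\|_2 \le \|I - A/\eta\|_2\,\|\beta^s - \btil\|_2 \le \Big(1 - \frac{\alpha - \mu}{2\eta}\Big)\|\beta^s - \btil\|_2,
\end{equation*}
which closes the induction. \qed

\section{Proofs of propositions in Section~\ref{SecMain}}

\subsection{Proof of Proposition~\ref{PropRSC}}
\label{AppPropRSC}

We need two lemmas. In both, $\mathcal{J}$ is a fixed collection of subsets of $\{1,\dots,p\}$, each of size at most $s$. The lemmas use only parts (i) and (ii) of Assumption~\ref{AsModel}.

\begin{lemma}
\label{LemDesign}
Let $\theta\in(0,1]$ and $s + \log|\mathcal{J}| \le \theta n$. With probability at least $1 - e^{-\theta n}$, we have $\|X_{I,J}\|_2^2 \le C\theta\log(e/\theta)\,n$ for all $J\in\mathcal{J}$ and all $|I| \le \theta n$. The constant $C$ depends only on $\sigma_x$.
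\end{lemma}

\begin{proof}
For a fixed set $I$ and unit vector $u$, Markov's inequality gives
\begin{equation*}
\Prob\Big(\sum_{i\in I}(x_i^Tu)^2 > \sigma_x^2t\Big) \le 2^{|I|}e^{-t}.
\end{equation*}
Take a union bound over the at most $(e/\theta)^{\theta n}$ sets $I$, over $J\in\mathcal{J}$, and over a $\frac12$-net of the unit sphere of $\real^J$ with at most $5^s$ points.
\end{proof}

\begin{lemma}
\label{LemHess}
For every $\delta > 0$ there is a constant $c_\delta > 0$ with the following properties.
\begin{itemize}
\item[(a)] If $\|\Delta - \Delta'\|_2 \le c_\delta$, then $\|H(\Delta) - H(\Delta')\|_2 \le \delta$.
\item[(b)] If $s + \log|\mathcal{J}| \le c_\delta n$, then with probability at least $1 - Ce^{-c_\delta n}$, we have $\|(H_n(\Delta) - H(\Delta))_{JJ}\|_2 \le \delta$ for all $J\in\mathcal{J}$ and all $\Delta\in\real^J$ with $\|\Delta\|_2 \le r$.
\end{itemize}
\end{lemma}

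\begin{proof}
For real numbers $e, w$ and $u > 0$,
\begin{equation}
\label{EqnKink}
|\psi'(e - w) - \psi'(e)| \le \kappa u + 2\kappa\cdot1\{|w| > u \text{ or } \dist(e,K) \le u\}.
\end{equation}
Given $\theta\in(0,1)$, choose $u \le \theta$ such that $\sup_w\Prob(\dist(\epsilon_i - w,K) \le u) \le \theta/4$. This is possible because a continuous distribution function is uniformly continuous. Let $\varrho$ be a small multiple of $u\sqrt\theta$. If $\|\Delta - \Delta'\|_2 \le \varrho$, then $\Prob(|x_i^T(\Delta - \Delta')| > u) \le \theta$. Now~\eqref{EqnKink} and the Cauchy--Schwarz inequality give $\|H(\Delta) - H(\Delta')\|_2 \le C\sqrt\theta$. This proves (a).

For (b), take for each $J\in\mathcal{J}$ a $\varrho$-net of the ball of radius $r$ in $\real^J$, with at most $(1 + 2r/\varrho)^s$ points. Fix a net point $\Delta'$. By Hoeffding's inequality, and by Bernstein's inequality over a $\frac14$-net of the sphere, the following hold outside an event of probability $3\cdot9^se^{-c\theta^2n}$:
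\begin{equation*}
\#\{i : \dist(\epsilon_i - x_i^T\Delta',K) \le u\} \le \theta n/2, \qquad \|(H_n(\Delta') - H(\Delta'))_{JJ}\|_2 \le \theta.
\end{equation*}
If $c_\delta$ is small enough, we may take a union bound over $J$ and $\Delta'$. We may also apply Lemma~\ref{LemDesign} with the parameters $1$ and $\theta$.

Let $\Delta\in\real^J$ be within $\varrho$ of a net point $\Delta'$. Since $\|X_J\|_2^2 \le Cn$, at most $Cn\varrho^2/u^2 \le \theta n/2$ indices satisfy $|x_i^T(\Delta - \Delta')| > u$. So the indicator in~\eqref{EqnKink}, with $e = \epsilon_i - x_i^T\Delta'$ and $w = x_i^T(\Delta - \Delta')$, is nonzero for at most $\theta n$ indices. Lemma~\ref{LemDesign} gives
\begin{equation*}
\|(H_n(\Delta) - H_n(\Delta'))_{JJ}\|_2 \le Cu + C\theta\log(e/\theta) \le C\sqrt\theta.
\end{equation*}
The triangle inequality and a small enough choice of $\theta$ finish the proof.
\end{proof}

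We now prove the proposition. Let $\mathcal{J}$ consist of all sets of size $s = \min\{4m,p\}$. For large $C_0$ we have $m \ge k$, so
\begin{equation*}
s + \log|\mathcal{J}| \le 2s\log(ep/s) \le 8m\log(ep/k) \le 8c_1n.
\end{equation*}
For small $c_1$, Lemma~\ref{LemDesign} applies with $\theta = 1$, and Lemma~\ref{LemHess} applies with $\delta = (\alpha - \mu)/4$.

The first lemma gives $\|X_J\|_2^2 \le Cn$ for $|J| \le 4m$. Hence $H_n(\Delta)_{JJ} \preceq CI$, and
\begin{equation*}
\|(\nabla\Loss_n(\beta))_J\|_2 \le \kappa\|X_J\|_2/\sqrt n \le M \qquad \text{for every } \beta.
\end{equation*}
By the second lemma and Assumption~\ref{AsModel}(iii), any $\Delta\in\real^J$ with $\|\Delta\|_2 \le r$ satisfies
\begin{equation*}
\inprod{\nabla\Loss_n(\bstar + \Delta) - g}{\Delta} = \int_0^1\Delta^TH_n(u\Delta)\Delta\,du \ge \inprod{\E\nabla\Loss_n(\bstar + \Delta)}{\Delta} - \delta\|\Delta\|_2^2 \ge \alpha'\|\Delta\|_2^2.
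\end{equation*}
Letting $\beta \to \bstar$ in Assumption~\ref{AsModel}(iii) and using Lemma~\ref{LemHess}(a), we get $Q \succeq \alpha I$. With $r_0 = \min\{r,c_\delta\}$, it follows that $H_n(\Delta)_{JJ} \succeq (\alpha - 2\delta)I = \alpha'I$ whenever $\|\Delta\|_2 \le r_0$. \qed

\subsection{The oracle estimator under resampling}
\label{AppGood}

Write $\omega = (\omega_1,\dots,\omega_n)$, where $\omega_i = (x_i,\epsilon_i)$. Fix a small constant $\theta_0$, to be chosen below. Let $\Good$ be the set of samples satisfying:
\begin{itemize}
\item[(G1)] $\|X_S\|_2^2 \le C_1n$ and $\max_i\|x_{i,S}\|_2^2 \le \theta_0n$.
\item[(G2)] Inequality~\eqref{EqnRSC} holds with $\alpha/2$ in place of $\alpha'$, both for all pairs in $\real^S\cap\Ball_{r_0}$, and for $\beta_2 = \bstar$ and all $\beta_1\in\real^S\cap\Ball_r$.
\item[(G3)] $\|g_S\|_2 < \alpha r_0/2$.
\end{itemize}
If $k \le c_0n$, then $\Prob(\Good^c) \le Ce^{-cn}$. This follows from the argument of Appendix~\ref{AppPropRSC} with $\mathcal{J} = \{S\}$, Lemma~\ref{LemDesign} with $|I| = 1$, and~\eqref{EqnGrad}.

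On $\Good$, any minimizer $\beta$ of $\Loss_n$ over $\real^S\cap\Ball_r$ satisfies $\inprod{\nabla\Loss_n(\beta)}{\beta - \bstar} \le 0$. By (G2) and (G3), $\|\beta - \bstar\|_2 \le 2\|g_S\|_2/\alpha < r_0$. So the minimizer is interior, and it is unique by (G2). It solves $\Psi(\Dhat) = 0$, where
\begin{equation*}
\Psi(\Delta) = \frac1n\sum_{l=1}^nx_{l,S}\,\psi(\epsilon_l - x_l^T\Delta).
\end{equation*}
For a unit vector $v$, we can write $W = v^T\Rem$ as $W = F(\epsilon,\Dhat)$, where
\begin{equation}
\label{EqnF}
F(\epsilon,\Delta) = \frac1n\sum_{l=1}^nf(\omega_l,\Delta) + v^TQ\Delta, \qquad f(\omega_l,\Delta) = (x_l^Tv)\big[\psi(\epsilon_l - x_l^T\Delta) - \psi(\epsilon_l)\big].
\end{equation}

\paragraph{Symmetry:} The set $\Good$ and the vector $\Dhat$ are invariant under permutations of the sample. Consider the map $X\mapsto-X$, or the map $\epsilon\mapsto-\epsilon$ when $\ell$ is even. Each replaces the function $\Delta\mapsto\Loss_n(\bstar + \Delta)$ by $\Delta\mapsto\Loss_n(\bstar - \Delta)$. Each therefore preserves $\Good$ and changes the signs of $\Dhat$ and $W$.

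\paragraph{Resampling:} Let $\omega'$ be an independent copy of $\omega$, with design matrix $X'$. Let $\omega^{(i)}$ be $\omega$ with $\omega_i$ replaced by $\omega'_i$. A superscript $(i)$ marks quantities computed from $\omega^{(i)}$. Let $\Good^*$ be the event that $\omega$, $\omega'$, and all $\omega^{(i)}$ lie in $\Good$. Its complement still has probability at most $Ce^{-cn}$. Define
\begin{equation*}
\delta_i = \Dhat^{(i)} - \Dhat, \qquad h = \frac1n\max_i\max\big\{\|x_{i,S}\|_2^2,\ \|x'_{i,S}\|_2^2\big\}.
\end{equation*}
On $\Good^*$, we have $h \le \theta_0$ and $\Psi^{(i)}(\Dhat^{(i)}) = 0$. Hence
\begin{equation}
\label{EqnZeta}
\zeta_i := \Psi(\Dhat + \delta_i) - \Psi(\Dhat) = \frac1n\Big[x_{i,S}\,\psi\big(\epsilon_i - x_i^T\Dhat^{(i)}\big) - x'_{i,S}\,\psi\big(\epsilon'_i - x_i'^T\Dhat^{(i)}\big)\Big],
\end{equation}
and (G2) gives
\begin{equation}
\label{EqnStab}
\|\delta_i\|_2 \le \frac2\alpha\|\zeta_i\|_2 \le \frac Cn\big(\|x_{i,S}\|_2 + \|x'_{i,S}\|_2\big) \le C\sqrt{h/n}.
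\end{equation}
Off $\Good^*$, we still have $\|\delta_i\|_2 \le 2r$. Recall that $\|\Dhat\|_2 \le C\|g_S\|_2$, that $\Dhat^{(1)}$ is independent of $\omega_1$, and that $\Prob(\|x_{1,S}\|_2^2 > C(k+t)) \le e^{-t}$. For $1 \le q \le 8$, we obtain
\begin{equation}
\label{EqnMom}
\|x_1^T\Dhat^{(1)}\|_{L^q} + \|x_1^T\Dhat\|_{L^q} \le C\sqrt{\frac kn}, \qquad \|x_1^T\delta_1\|_{L^q} \le \frac{Ck}{n}, \qquad \|h\|_{L^q} \le \frac{C(k + \log n)}{n}.
\end{equation}

\subsection{Proof of Proposition~\ref{PropSmooth}}
\label{AppPropSmooth}

Let $\widehat{\epsilon}_l = \epsilon_l - x_l^T\Dhat$ denote the residuals. Let $D\in\real^{n\times k}$ have rows $\delta_i^T$, and define the $n\times n$ matrix of Taylor remainders
\begin{equation*}
E_{il} = \psi(\widehat{\epsilon}_l - x_l^T\delta_i) - \psi(\widehat{\epsilon}_l) + \psi'(\widehat{\epsilon}_l)\,x_l^T\delta_i.
\end{equation*}
Since the loss is smooth, $|E_{il}| \le \kappa(x_l^T\delta_i)^2$. Summing the bounds~\eqref{EqnStab} over $i$ would give only $\|D\|_2 \le C\sqrt{h}$. The next lemma gains a factor of order $\sqrt k$.

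\begin{lemma}
\label{LemSchur}
If $\theta_0$ is small enough, then $\|D\|_2 \le C/\sqrt n$ and $\|E\|_2 \le Ch$ on $\Good^*$.
\end{lemma}

\begin{proof}
By~\eqref{EqnStab} and (G1), the row and column sums of $E$ satisfy
\begin{equation*}
\sum_l|E_{il}| \le \kappa\|X_S\delta_i\|_2^2 \le Ch, \qquad \sum_i|E_{il}| \le \kappa\|Dx_{l,S}\|_2^2 \le \kappa nh\|D\|_2^2.
\end{equation*}
The spectral norm of a matrix is at most the geometric mean of its largest absolute row sum and its largest absolute column sum. Hence
\begin{equation}
\label{EqnSchur}
\|E\|_2 \le Ch\sqrt n\,\|D\|_2.
\end{equation}

Let $\widehat{H} = H_n(\Dhat)_{SS}$. By (G2), $\widehat{H} \succeq \frac\alpha2I$. Let $Z$ be the matrix with rows $\zeta_i^T$. The definition of $E$ gives $\zeta_i = -\widehat{H}\delta_i + \frac1n\sum_lE_{il}\,x_{l,S}$, that is,
\begin{equation*}
D\widehat{H} = -Z + \frac1nEX_S.
\end{equation*}
By~\eqref{EqnZeta}, we have $nZ = \Lambda X_S - \Lambda'X'_S$, where $\Lambda$ and $\Lambda'$ are diagonal matrices with entries bounded by $\kappa$. So $\|Z\|_2 \le C/\sqrt n$. Together with~\eqref{EqnSchur}, this yields
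\begin{equation*}
\|D\|_2 \le \frac{C}{\sqrt n} + Ch\|D\|_2.
\end{equation*}
The constant $C$ does not depend on $\theta_0$. If $C\theta_0 \le \frac12$, the last term can be absorbed on the left. The bound on $\|E\|_2$ then follows from~\eqref{EqnSchur}.
\end{proof}

Let $V = \sum_i(W^{(i)} - W)^2$. We use the moment form of the Efron--Stein inequality~\cite[Theorem~2]{BouEtal05}. For any function $W$ of independent variables, with $V$ defined by resampling as above, it gives
\begin{equation}
\label{EqnES}
\|W - \E W\|_{L^q} \le 4\sqrt{q\,\|V\|_{L^{q/2}}}, \qquad q \ge 2.
\end{equation}
From~\eqref{EqnF}, we have the exact decomposition
\begin{equation}
\label{EqnInc}
\big(W^{(i)} - W\big)_{i \le n} = A + Du + \frac1nEXv,
\end{equation}
where
\begin{equation*}
A_i = \frac1n\Big[f\big(\omega'_i,\Dhat^{(i)}\big) - f\big(\omega_i,\Dhat^{(i)}\big)\Big], \qquad u = \big((Q - H_n(\Dhat))v\big)_S.
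\end{equation*}
Let $N^2 = 1 + (\|Xv\|_2^2 + \|X'v\|_2^2)/n$. By Bernstein's inequality, $\|N^2\|_{L^q} \le C$ for $q \le n$.

\paragraph{Part (a):} Since $\psi$ is bounded, $\|A\|_2 \le CN/\sqrt n$. On $\Good^*$, condition (G1) gives $\|u\|_2 \le CN$, so~\eqref{EqnInc} and Lemma~\ref{LemSchur} give $V \le CN^2/n$. Off $\Good^*$, we use $|W|, |W^{(i)}| \le CN$ to get $V \le CnN^2$. By H\"older's inequality,
\begin{equation*}
\|V\|_{L^{q/2}} \le C\|N^2\|_{L^q}\Big(\frac1n + ne^{-cn/q}\Big) \le \frac Cn, \qquad 2 \le q \le \sqrt n.
\end{equation*}
Now apply~\eqref{EqnES}.

\paragraph{Part (b):} We bound the three terms of~\eqref{EqnInc} in $L^2$. We have $|f(\omega_1,\Delta)| \le \kappa|x_1^Tv||x_1^T\Delta|$, and $f(\omega'_1,\Dhat^{(1)})$ has the same law as $f(\omega_1,\Dhat)$. So~\eqref{EqnMom} gives $\E\|A\|_2^2 \le Ck/n^2$.

Next write $u = u_1 + u_2$, where $u_1 = ((Q - H_n(0))v)_S$. This is an average of i.i.d.\ centered vectors, so
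\begin{equation*}
\E\|u_1\|_2^2 \le \frac{\kappa^2}{n}\,\E\big[(x_1^Tv)^2\|x_{1,S}\|_2^2\big] \le \frac{Ck}{n}.
\end{equation*}
On $\Good$, since $\psi'$ is Lipschitz,
\begin{equation*}
\|u_2\|_2^2 \le \frac Cn\sum_l(x_l^Tv)^2(x_l^T\Dhat)^2.
\end{equation*}
The right-hand side has expectation at most $Ck/n$, by~\eqref{EqnMom}. Thus $\E[\|Du\|_2^2\,1_{\Good^*}] \le Ck/n^2$, by Lemma~\ref{LemSchur}.

On $\Good^*$, the squared norm of the third term is at most $Ch^2N^2/n$. Its expectation is at most $C(k + \log n)^2/n^3 \le Ck/n^2$. The complement of $\Good^*$ contributes an exponentially small amount to $\E V$. So $\E V \le Ck/n^2$, and~\eqref{EqnES} with $q = 2$ gives the claim.

\paragraph{Part (c):} In a symmetric model, $W \stackrel{d}{=} -W$, so $\E W = 0$. In general, let $\overline{\psi}(s) = \E[\psi(\epsilon_1 + s)]$ and $s_1 = x_1^T\Dhat^{(1)}$. By exchangeability,
\begin{equation*}
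\E W = \E\big[f(\omega_1,\Dhat)\big] + v^TQ\,\E\big[\Dhat^{(1)}\big].
\end{equation*}
Since $\Dhat^{(1)}$ is independent of $\omega_1$, this equals $\E T_1 + \E T_2$, where
\begin{equation*}
T_1 = (x_1^Tv)\big[\overline{\psi}(-s_1) - \overline{\psi}(0) + as_1\big], \qquad T_2 = f(\omega_1,\Dhat) - f\big(\omega_1,\Dhat^{(1)}\big).
\end{equation*}
We have $\overline{\psi}'(0) = a$, and $\overline{\psi}'$ is $\kappa$-Lipschitz. Hence $|T_1| \le \kappa|x_1^Tv|s_1^2$ and $|T_2| \le \kappa|x_1^Tv||x_1^T\delta_1|$. By~\eqref{EqnMom},
\begin{equation}
\label{EqnUI}
\|T_1\|_{L^2} + \|T_2\|_{L^2} \le Ck/n,
\end{equation}
which proves the claim.

\paragraph{Part (d):} We expand $T_1$ and $T_2$ up to errors $o_P(k/n)$. The leading terms below also obey the bound~\eqref{EqnUI}. By uniform integrability, the errors therefore have expectation $o(k/n)$.

Since $k/n \to 0$, Lemma~\ref{LemHess} with $\mathcal{J} = \{S\}$ shows that
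\begin{equation}
\label{EqnHessConv}
\sup\Big\{\|(H_n(\Delta) - Q)_{SS}\|_2 : \Delta\in\real^S,\ \|\Delta\|_2 \le (k/n)^{1/4}\Big\} \to 0 \quad \text{in probability.}
\end{equation}
Integrating $H_n$ along line segments, we deduce that, in $\ell_2$-norm,
\begin{equation*}
\Dhat_S = -(Q_{SS})^{-1}g_S + o_P\big(\sqrt{k/n}\big), \qquad \delta_1 = -(Q_{SS})^{-1}\zeta_1 + o_P\big(\sqrt k/n\big).
\end{equation*}

The function $\overline{\psi}''$ is the convolution of a bounded function with a density, so it is continuous. Apply the first expansion to $\omega^{(1)}$, which is independent of $x_1$. This gives
\begin{equation*}
T_1 = \tfrac12\E[\psi''(\epsilon_1)]\,(x_1^Tv)\big(x_{1,S}^T(Q_{SS})^{-1}g_S^{(1)}\big)^2 + o_P(k/n).
\end{equation*}
The vector $g_S^{(1)}$ is centered, with covariance $\E[\psi(\epsilon_1)^2]\,\Sigma_{SS}/n$. So the leading term has expectation
\begin{equation*}
\frac{\E[\psi''(\epsilon_1)]\,\E[\psi(\epsilon_1)^2]}{2a^2}\cdot\frac{\tau_v}{n}.
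\end{equation*}

By~\eqref{EqnMom} and exchangeability, $x_1^T\Dhat$, $x_1^T\Dhat^{(1)}$, and $x_1'^T\Dhat^{(1)}$ are all $o_P(1)$. Using the second expansion and~\eqref{EqnZeta}, we get
\begin{align*}
T_2 &= (x_1^Tv)\big(\psi'(\epsilon_1) + o_P(1)\big)\,x_1^T\delta_1 \\
&= -\frac1n(x_1^Tv)\,\psi'(\epsilon_1)\,x_{1,S}^T(Q_{SS})^{-1}\big[x_{1,S}\psi(\epsilon_1) - x'_{1,S}\psi(\epsilon'_1)\big] + o_P(k/n).
\end{align*}
The vector $x'_{1,S}\psi(\epsilon'_1)$ is centered and independent of $\omega_1$. So the leading term has expectation $-\E[\psi(\epsilon_1)\psi'(\epsilon_1)]\,\tau_v/(an)$. Adding the two expectations gives $b\tau_v/n$. \qed

\subsection{Proof of Proposition~\ref{PropHuber}}
\label{AppPropHuber}

We may assume $K\subseteq[-\xi,\xi]$. Let $\mathcal{A} = \Good\cap\{\|X\Dhat\|_\infty \le \xi' - \xi\}$. This event is invariant under $\epsilon\mapsto-\epsilon$.

\paragraph{The probability of $\mathcal{A}$:} On $\Good^*$, inequality~\eqref{EqnStab} gives $|x_i^T\delta_i| \le C\theta_0$. This is at most $(\xi' - \xi)/2$ if $\theta_0$ is small. By independence and~\eqref{EqnGrad}, for $t \ge 1$ we have
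\begin{equation*}
|x_i^T\Dhat^{(i)}| \le C\sqrt{t(k+t)/n}
\end{equation*}
with probability at least $1 - 3e^{-t}$. Take $t$ to be a small constant multiple of $\min\{n/k,\sqrt n\}$, so that this bound is at most $(\xi' - \xi)/2$. The hypothesis $n \ge C_0k\log p$ implies $t \ge 2\log n$, because $\log n \le \log(n/k) + \log p$. A union bound over $i$ gives $\Prob(\mathcal{A}^c) \le Ce^{-t/2}$.

\paragraph{A Lipschitz bound:} Let $\etil_i$ be $\epsilon_i$ clipped to $[-\xi',\xi']$. If $|s| \le \xi' - \xi$, then $\psi(\epsilon_i - s) = \psi(\etil_i - s)$. By the quantile transform, we may write $\epsilon_i$ as an odd, nondecreasing function of a standard normal variable $w_i$. The lower bound on the density makes $\etil_i$ a $C$-Lipschitz function of $w_i$.

Fix $X$. In the rest of this proof, primes refer to a second error vector with the same design. Let $w, w'\in\real^n$ both give samples in $\mathcal{A}$. By (G1) and (G2),
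\begin{equation}
\label{EqnLipDelta}
\frac\alpha2\|\Dhat - \Dhat'\|_2 \le \|\Psi(\Dhat') - \Psi'(\Dhat')\|_2 \le \frac{\kappa\|X_S\|_2}{n}\|\etil - \etil'\|_2 \le \frac{C}{\sqrt n}\|w - w'\|_2.
\end{equation}
With $s = X\Dhat'$, we also have
\begin{equation}
\label{EqnLipW}
W - W' = \big[F(\epsilon,\Dhat) - F(\epsilon,\Dhat')\big] + \frac1n\sum_{i=1}^n(x_i^Tv)\,d_i,
\end{equation}
where
\begin{equation*}
d_i = \big[\psi(\etil_i - s_i) - \psi(\etil_i)\big] - \big[\psi(\etil'_i - s_i) - \psi(\etil'_i)\big], \qquad |d_i| \le 2\kappa\min\{|s_i|,\ |\etil_i - \etil'_i|\}.
\end{equation*}
With probability at least $1 - e^{-n}$, we have $\|Xv\|_2 \le C\sqrt n$. In that case the bracketed term in~\eqref{EqnLipW} is at most $C\|\Dhat - \Dhat'\|_2$ in absolute value, and so $|W - W'| \le C\|w - w'\|_2/\sqrt n$.

Thus $W$ is an odd function of $w$ on a symmetric subset of $\real^n$, with Lipschitz constant $L = C/\sqrt n$. Extend it to an $L$-Lipschitz function on $\real^n$, and take the odd part of the extension. The result is $L$-Lipschitz, has Gaussian mean zero, and agrees with $W$ on $\mathcal{A}$. Gaussian concentration gives
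\begin{equation}
\label{EqnGauss}
\Prob\big(\{|W| > L\sqrt{2t}\}\cap\mathcal{A} \mid X\big) \le 2e^{-t}.
\end{equation}
This proves the first claim.

\paragraph{The case $k/n \to 0$:} Let $v\in\real^S$ and fix $\theta\in(0,1)$. Choose $u \le \theta$ with $\Prob(\dist(\etil_i,K) \le 2u) \le \theta/4$. Let $\mathcal{A}'\subseteq\mathcal{A}$ be the event that the following hold for both $(X,\epsilon)$ and $(X,-\epsilon)$:
\begin{itemize}
\item[(1)] $\|\Dhat\|_2 \le (k/n)^{1/4}$, and the supremum in~\eqref{EqnHessConv} is at most $\theta$.
\item[(2)] At most $\theta n/2$ of the $\etil_i$ lie within $2u$ of $K$.
\item[(3)] The conclusion of Lemma~\ref{LemDesign} holds for $\theta$ and $\mathcal{J} = \{S\}$.
\end{itemize}
The statement~\eqref{EqnHessConv} does not use smoothness, so $\Prob(\mathcal{A}') \to 1$.

Take two samples in $\mathcal{A}'$ with the same design. By (1), the bracketed term in~\eqref{EqnLipW} is at most $\theta\|\Dhat - \Dhat'\|_2$ in absolute value. Let $I$ be the set of indices with $|s_i| > u^2$ or $\dist(\etil_i,K) \le 2u$. Since $\|s\|_2^2 = o(n)$, we have $|I| \le \theta n$ for large $n$. We claim that
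\begin{equation*}
|d_i| \le 2\kappa u\,|\etil_i - \etil'_i|, \qquad i\notin I.
\end{equation*}
If $|\etil_i - \etil'_i| \ge u$, this follows from $|d_i| \le 2\kappa|s_i|$. Otherwise, all four arguments of $\psi$ in $d_i$ lie in one component of $\real\setminus K$, so $|d_i| \le \kappa|s_i||\etil_i - \etil'_i|$.

By the Cauchy--Schwarz inequality, \eqref{EqnLipDelta}, and (3),
\begin{equation*}
|W - W'| \le \frac{C}{\sqrt n}\Big(\theta + \frac{u\|X_S\|_2 + \|X_{I,S}\|_2}{\sqrt n}\Big)\|w - w'\|_2 \le C\sqrt{\frac{\theta\log(e/\theta)}{n}}\,\|w - w'\|_2.
\end{equation*}
So~\eqref{EqnGauss} holds with $\mathcal{A}'$ in place of $\mathcal{A}$ and with $L = C\sqrt{\theta\log(e/\theta)/n}$. Since $\theta$ is arbitrary, $\sqrt n\,W \to 0$ in probability. \qed

\section{Proofs of corollaries}
\label{AppCor}

\subsection{Proof of Corollary~\ref{CorRate}}

We work on the event of Proposition~\ref{PropRSC}. For large $C_0$, we have $\lambda\sqrt m \ge C_0\sqrt{c_1/2} > M + \mu r$.

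Apply~\eqref{EqnGrad} to every nonempty set $J$, with $t$ replaced by $t + 2|J|\log(ep/|J|)$. A union bound shows that, with probability at least $1 - e^{-t}$,
\begin{equation*}
\|g_J\|_2^2 \le \frac{C_2}{n}\big(|J|\log(ep/|J|) + t\big) \qquad \text{for all nonempty } J.
\end{equation*}
Let $J = \{j : |g_j| > \lambda/2\}$, and take $C_0^2 \ge 4C_2$. If $J$ is nonempty, then
\begin{equation}
\label{EqnSoft}
\sum_{j=1}^p\big(|g_j| - \lambda/2\big)_+^2 \le \|g_J\|_2^2 - \frac{\lambda^2|J|}{4} \le \frac{C_2}{n}\Big(|J|\log\frac{k}{|J|} + t\Big) \le \frac{C_2(k+t)}{n}.
\end{equation}
The final bound is trivial if $J$ is empty. Together with~\eqref{EqnGrad} for the set $S$, it shows that the radius~\eqref{EqnD1} satisfies
\begin{equation*}
d \le C\bigg(\|g_S\|_2 + \|\rho'_\lambda(\bstar_S)\|_2 + \Big(\sum_{j\notin S}(|g_j| - \lambda)_+^2\Big)^{1/2}\bigg) \le C\bigg(\sqrt{\frac{k+t}{n}} + \|\rho'_\lambda(\bstar_S)\|_2\bigg).
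\end{equation*}
This is at most $r_0/4$ for suitable $C_0$ and $c_0$. By~\eqref{EqnSparseEig}, inequality~\eqref{EqnRSC} holds for all pairs in $\Sp_m\cap\Ball_{r_0}$. Theorem~\ref{ThmStat} now gives existence, uniqueness, and the error bound.

Let $U = \supp(\btil)\setminus S$, so that $|U| \le m$. By~\eqref{EqnActive}, each $j\in U$ satisfies
\begin{equation*}
\lambda/2 \le \big(|g_j| - \lambda/2\big)_+ + |\nabla_j\Loss_n(\btil) - g_j| + \mu|\btil_j|.
\end{equation*}
Take $\ell_2$-norms over $U$, and use~\eqref{EqnSoft}, \eqref{EqnSparseEig}, and the Lipschitz property of $\psi$. This gives
\begin{equation*}
\lambda\sqrt{|U|} \le C\big(\sqrt{(k+t)/n} + d\big) \le C\lambda\sqrt k.
\end{equation*}
Hence $|U| \le Ck$. \qed

\subsection{Proof of Corollary~\ref{CorNormal}}

By Theorem~\ref{ThmOracle}, it suffices to prove the limit for $\bor$. Let $u = (Q_{SS})^{-1}v\in\real^S$, so that $c \le \|u\|_2 \le C$. On $\Good$, equation~\eqref{EqnBahadur} gives
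\begin{equation*}
v^T\Dhat = \frac1n\sum_{i=1}^n(x_i^Tu)\,\psi(\epsilon_i) + u^T\Rem.
\end{equation*}
The summands are i.i.d.\ and centered, with variance $\sigma_v^2 \ge c$ and bounded third absolute moments. Lyapunov's central limit theorem therefore applies to the first term.

For a smooth loss, set $m_v = \E[u^T\Rem]$. Proposition~\ref{PropSmooth}(b) gives $\sqrt n\,(u^T\Rem - m_v) = O_P(\sqrt{k/n})$, and Proposition~\ref{PropSmooth}(c) gives the stated properties of $m_v$. In case (C), Proposition~\ref{PropHuber} gives $\sqrt n\,u^T\Rem \to 0$ in probability. \qed

\end{document}
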